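\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=1.1in,right=1.1in,bottom=1in,top=1in,a4paper]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\sech}{sech}

\title{Coercive conservation laws for the discrete KdV equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \cite{RS} Rasin and Schiff used a discrete Gardner transformation to produce
infinitely many nontrivial conservation laws for the discrete KdV equation (dKdV).
They left open whether these laws restrict solutions in the way that the laws of
KdV do. We show that they do. (1) For every submultiplicative weight we find a finite
combination of the Gardner laws that is comparable to the square of the weighted Fourier
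norm, on a ball of explicit size and with absolute constants. (2) For positive solutions
we deduce bounds on all Sobolev norms of positive order, and on Gevrey and analytic norms.
The bounds hold for all time, uniformly in the period and the mesh.
(3) We use the KdV limit to show that the exponents in these results are optimal.
We also prove the conjecture of Rasin and Schiff that the Gardner laws are the laws
generated by the mastersymmetry.
\end{abstract}

\section{Introduction}

Integrable equations on quad-graphs go back to Hirota's discretization of the
Korteweg-de Vries equation \cite{Hi}, and the basic examples were classified by Adler,
Bobenko and Suris (ABS) \cite{ABS}. Their conservation laws were first computed by direct
methods \cite{Hy,RH}. Rasin and Schiff \cite{RS} proved that one of these equations has
infinitely many, and gave two constructions. One uses a Gardner transformation, and the
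other uses a mastersymmetry, as proposed in \cite{RH}. Hierarchies for the whole ABS list
were then obtained from Gardner transformations \cite{Ra}, recursion operators \cite{MWX},
mastersymmetries \cite{Xe} and Lax pairs \cite{ZCS}. Grant and Hydon \cite{GH} showed that
the Gardner laws are distinct without passing to a continuum limit.

These works show that the laws exist and are independent, but do not use them to estimate
solutions. For continuum KdV that is one of their main uses: Lax \cite{Lax} showed that
they bound all Sobolev norms of integer order for all time. Rasin and Schiff
\cite[section 6]{RS} asked what constraints the discrete laws impose on the dynamics, and
doubted that their laws were suited to bounds of this kind.

We study this question for the equation of \cite{RS}, the discrete KdV equation
(dKdV, or $\mathbf{H1}$),
\begin{equation}
(u_{1,1}-u_{0,0})(u_{1,0}-u_{0,1})=\gamma,\qquad \gamma=\beta-\alpha\ne0 ,\label{dkdv}
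\end{equation}
where $u_{i,j}=u(k+i,l+j)$. We treat $l\ge0$ as time and measure a solution by
$r=\frac12(u_{2,0}-u_{0,0})-1$, which plays the part of the KdV field.

Our first result strengthens the nontriviality of the Gardner laws to coercivity.
Let $\omega$ be a submultiplicative weight on the circle of frequencies that varies on a
scale $\delta$. We construct a finite combination of the Gardner laws and trivial laws
whose conserved sum is comparable to $\|r\|_\omega^2$ on the ball
$\|r\|_\omega\le c\,\delta^{3/2}$. The constants do not depend on $\omega$, on $\delta$,
on the period or on the number of laws used. Our second result is the resulting set of
bounds on solutions. For example, for every $s>0$, a solution with $r>-1$ and
$\|r(0)\|_{\ell^2}\le\frac14$ (and mean zero, if periodic) satisfies
\[
\sup_{l\ge0}\|r(l)\|_{\dot H^s}\le C_s\Big(\|r(0)\|_{\dot H^s}+\|r(0)\|_{\ell^2}^{1+2s/3}\Big),
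\]
and there is a version with no restriction on size. The inequality is invariant under the
KdV scaling, so it is uniform in the mesh. Our third result is that the exponents $3/2$ and
$1+2s/3$ cannot be improved. In addition we show that the two constructions of \cite{RS}
give the same laws, as was conjectured there.

The Gardner laws are known to come from the logarithm of a transmission coefficient
\cite{LSZ}; for the scattering theory see \cite{LP,BJ}. The idea of integrating such a
logarithm against a weight, so that its quadratic term is a norm, is taken from the work of
Killip, Visan and Zhang \cite{KVZ} and of Koch and Tataru \cite{KT} on differential equations.
Submultiplicative weights were used for periodic KdV by Kappeler and P\"oschel \cite{KP}.
The closest lattice results known to us concern continuous time. They are the $L^2$ bounds
and equicontinuity for the Ablowitz-Ladik system in \cite{KOVW}, the $H^1$ bounds for the
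Toda lattice in \cite{KL}, and the exponential localization of Fourier modes for the Toda
lattice in \cite{BM}, where the data must be small in the KdV scaling. Here the data may be
arbitrarily large in that scaling. We treat all weights at once by fitting a separate
contour to each term of the Gardner expansion.

Section 2 recalls the conservation laws and introduces the class of solutions. Section 3
contains the main estimate, and section 4 the bounds on solutions. Section 5 treats the
symmetry method. Section 6 discusses the continuum limit and optimality, and section 7
lists some remaining questions.

\section{Conservation laws}

Let $S=S_k$ and $S_l$ be the unit shifts. A conservation law is a pair $(F,G)$ of functions
of $k$, $l$ and finitely many values of $u$ such that $(S_l-I)G+(S_k-I)F=0$ on solutions.
It is trivial if, on solutions, $G=(S_k-I)g$ and $F=-(S_l-I)g$ for some function $g$ of the
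same kind. In sections 2--4 the parameter $\gamma$ may depend on $l$.

Fix a row, write $u_k=u(k,l)$, and mark quantities on the next row with a prime. Put
\[
w_k=\tfrac12(u_{k+2}-u_k),\qquad r_k=w_k-1,\qquad x_k=u'_{k+1}-u_k .
\]
Equation (\ref{dkdv}) says that $u_{k+1}-u'_k=\gamma/x_k$. Hence
\begin{equation}
2w_k=x_k+\frac{\gamma}{x_{k+1}},\qquad 2w'_k=x_{k+1}+\frac{\gamma}{x_k},\qquad
w'_k=w_k\frac{x_{k+1}}{x_k}.\label{wx}
\end{equation}
In particular $2(w'-w)=(S-I)(x-\gamma/x)$, so $w$ is a (trivial) conserved density.

We recall the Gardner laws of \cite{RS}. Define formal power series $y_k$ and $b_k$ in
$\epsilon$ by
\begin{equation}
\frac1{y_k}+\epsilon y_{k+1}=2w_k,\qquad b_k=\frac{\gamma}{x_k}-\epsilon y_k .\label{y}
\end{equation}
The B\"acklund transform used in \cite{RS} is $\tilde u_k=u_{k+1}-\epsilon y_k$. We have
\begin{equation}
b_ky'_k=1-x_ky_k=b_{k+1}y_k.\label{by}
\end{equation}
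The second equality follows from (\ref{wx}) and (\ref{y}). To check the first, use it as
the definition of $y'$. Then $1/y'_k=b_k+x_kb_k/b_{k+1}$ and
$\epsilon y'_{k+1}=x_{k+1}+(\epsilon-\gamma)/b_{k+1}$, and these add up to $2w_k'$, as
(\ref{y}) requires. By (\ref{by}), the coefficients of
\[
G=\ln y=\sum_{n\ge0}G_n\epsilon^n,\qquad F=-\ln b=\sum_{n\ge0}F_n\epsilon^n
\]
are conservation laws, with absolute values understood in the logarithms $F_0$ and $G_0$.
Here $G_0=-\ln 2w_k$ and $G_1=1/(4w_kw_{k+1})$. For $n\ge1$, $G_n$ is a polynomial in
$1/w_k,\dots,1/w_{k+n}$, and $F_n$ is a polynomial in $x_k,1/w_k,\dots,1/w_{k+n-1}$.

\begin{definition}
A real solution with $w>0$ everywhere is a \emph{positive solution of period $N$} if
$x_{k+N}=x_k$ on every row. It is a \emph{positive solution of period $N=\infty$} if, on
every row, $r\in\ell^2(\mathbb Z)$ and $x_k$ has the same nonzero limit as $k\to\pm\infty$.
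\end{definition}

The choice of $1$ as background value of $w$ is no restriction, as $u$ and $\gamma$ can be
rescaled. From now on $\sum_k$ is a sum over a period, or $\lim_{K\to\infty}\sum_{|k|\le K}$
if $N=\infty$, and $\|r\|^2=\sum_kr_k^2$. On a positive solution the fluxes are periodic or
have equal limits at the two ends. So the sum of any finite linear combination of
$1,w,G_0,G_1,\dots$ is independent of $l$ whenever it converges. One such sum, of a type
familiar from \cite{KS}, is
\[
E=2\sum_k(r_k-\ln w_k).\qquad\text{We put}\quad R=E+\sqrt E .
\]

\begin{lemma}\label{l2}
A positive solution satisfies $\|r(l)\|\le R$ for all $l$. If $\|r(0)\|\le\frac14$, then
$R\le2\|r(0)\|$.
\end{lemma}

\begin{proof}
We have $2(r_k-\ln w_k)=2\int_0^{r_k}t\,dt/(1+t)\ge r_k^2/(1+|r_k|)$. So
$\|r\|^2\le E(1+\|r\|)$, which gives $\|r\|\le R$. If $\|r\|\le\frac14$, the same integral
gives $E\le2\|r\|^2$, and then $R\le(\frac12+\sqrt2)\|r\|$.
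\end{proof}

The next lemma is included only to show that positive solutions are plentiful.

\begin{lemma}
Take an initial row with $w>0$ that is periodic or has $r\in\ell^2(\mathbb Z)$. Suppose that
for each $l$ either $\gamma<0$, or $\gamma>0$ and $\sqrt\gamma<1-R$. Then the row extends to
a positive solution on $l\ge0$.
\end{lemma}

\begin{proof}
By Lemma \ref{l2} it is enough to make one step. Let $w_-=\inf w$ and $w_+=\sup w$. Put
$J=[2w_-,\,2w_++|\gamma|/(2w_-)]$ if $\gamma<0$. Put $J=[\sqrt\gamma,\,2w_+]$ if $\gamma>0$,
in which case $w_->\sqrt\gamma$. For $w\in[w_-,w_+]$ the map $x\mapsto2w-\gamma/x$ preserves
$J$. In the variable $\ln x$ its derivative has modulus $|\gamma|/(2wx-\gamma)\le\lambda<1$,
with $\lambda$ independent of $w$. Hence $x=2w-\gamma/Sx$ has a unique solution with values
in $J$, which is periodic if $w$ is.

If $N=\infty$, let $x_*\in J$ be the fixed point for $w=1$. The bounded sequence
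$d_k=|\ln(x_k/x_*)|$ obeys $d_k\le\lambda d_{k+1}+C|r_k|$, so it lies in $\ell^2$.
In both cases $u'_{k+1}=u_k+x_k$ solves (\ref{dkdv}), and by (\ref{wx}) the new row has the
required properties.
\end{proof}

Without positivity no bound is possible. Take $\gamma=4$, $N=3$, $w\equiv1$ and
$(x_0,x_1,x_2)=2\,(t,\frac1{1-t},1-\frac1t)$. Then (\ref{wx}) holds, with
$w_0'=1/(t(1-t))$ and $w_1'=-(1-t)^2/t$, and these are unbounded as $t\to0$.

\section{The Gardner method for coercive conservation laws}

The densities $G_n$ do not resemble norms, but this changes when they are recombined. Put
\[
\epsilon=\frac{4\zeta}{(1+\zeta)^2},\qquad \kappa=\frac{1-\zeta}{1+\zeta},\qquad
1+\eta=\frac{1+\zeta}{2y}.
\]
The first equation in (\ref{y}) becomes
\begin{equation}
\eta=(1+\zeta)r+\zeta S\Big(\frac{\eta}{1+\eta}\Big).\label{ric}
\end{equation}
Define $H_0,H_1,\dots$ by
\begin{equation}
\Phi(\zeta)=\sum_k\big(\kappa r_k-\kappa^2\ln(1+\eta_k)\big)
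=\tfrac12H_0+\sum_{n\ge1}H_n\zeta^n.\label{Phi}
\end{equation}
The density of $H_n$ is a linear combination of $1,w,G_0,\dots,G_n$ in which $G_n$ has a
nonzero coefficient. For instance,
\[
H_0=E,\qquad H_1=\sum_k\Big(\frac1{w_kw_{k+1}}-1+4\ln w_k-2r_k\Big).
\]
The summand in (\ref{Phi}) vanishes at $r=0$, and its linear part is the total difference
$\kappa\zeta(I-S)(I-\zeta S)^{-1}r$. So for $N=\infty$ too, $H_n$ is well defined and
continuous on $\{r\in\ell^2:w>0\}$. Each $H_n$ is constant on positive solutions, and hence
so is
\[
H_f=\sum_nf_nH_{|n|}
\]
for every real even trigonometric polynomial $f(\theta)=\sum_nf_ne^{in\theta}$.

Let $\T=\mathbb R/2\pi\mathbb Z$. For $\xi\in\T$, $|\xi|$ is the distance from $0$. We write
$\hat r(\xi)=\sum_kr_ke^{-ik\xi}$. Let $\mu$ be the uniform probability measure on the
multiples of $2\pi/N$, or on $\T$ if $N=\infty$. Convolutions and $L^p$ norms are taken with
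respect to $\mu$.

\begin{definition}
Let $0<\delta\le1$. A \emph{$\delta$-weight} is a continuous even function
$\omega:\T\to[1,\infty)$ such that $\omega(\xi+\xi')\le\omega(\xi)\omega(\xi')$, and
$\omega(\xi)\le e$ for $|\xi|\le\delta$. We write $\|r\|_\omega=\|\omega\hat r\|_{L^2}$.
\end{definition}

Examples are $(1+|\xi|/(s\delta))^s$ for $s>0$ and $\exp((|\xi|/\delta)^a)$ for $0<a\le1$.
Weights need not be monotone.

\begin{theorem}\label{t1}
There are absolute constants $c_0,C_0>0$ with the following property. Let $0<\delta\le1$ and
$N\delta\ge1$, and let $\omega$ be a $\delta$-weight. Let $f$ be a real even trigonometric
polynomial with $|f(\theta+i\tau)|\le M\omega(\theta)^2$ for $\theta\in\T$ and
$|\tau|\le\delta$. Then every real $r$ with $\|r\|_\omega\le c_0\delta^{3/2}$ satisfies
\[
\Big|H_f(r)-\int f\,|\hat r|^2\,d\mu\Big|\le C_0M\delta^{-3/2}\|r\|_\omega^3 .
\]
\end{theorem}

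\begin{proof}
Suppose first that $N<\infty$. The function $H_f$ is analytic in the polydisc
$\sup|r_k|<1$, and we take $c_0<1$. So it is enough to compute or estimate the homogeneous
terms $H_f^{(d)}$ of its Taylor series. Below, $C$ denotes absolute constants.

\emph{Step 1: a contour integral.} The operator $I-\zeta S$ is invertible when
$|\zeta|\ne1$. So for $r$ near $0$, and for $|\zeta|\le e^{-\delta}$ or $|\zeta|=e^\delta$,
equation (\ref{ric}) has a unique small solution, analytic in $r$ and $\zeta$. Its Taylor
series at $\zeta=0$ is the formal solution. We claim that
\begin{equation}
\Phi(1/\zeta)=-\Phi(\zeta),\qquad |\zeta|=e^{-\delta}.\label{odd}
\end{equation}
Both $m=1+\eta(\zeta)$ and $\bar m=\zeta(1+\eta(1/\zeta))$ solve
$m_k+\zeta/m_{k+1}=(1+\zeta)w_k$. Subtracting the two equations gives
\[
m_k-\bar m_k=\frac{\zeta\,(m_{k+1}-\bar m_{k+1})}{m_{k+1}\bar m_{k+1}} .
\]
As $m-\bar m$ is close to $1-\zeta\ne0$, the product over a period gives
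$\prod_k(m_k\bar m_k/\zeta)=1$. Thus $\sum_k\ln(1+\eta_k)$ changes sign under
$\zeta\to1/\zeta$. So does $\kappa$, and (\ref{odd}) follows.

Put $\zeta=e^{i\varphi}$. By (\ref{Phi}),
$H_f=\frac1\pi\int_{\operatorname{Im}\varphi=\delta}f\Phi\,d\varphi$, the integral being over
one period. Since $f$ is even, (\ref{odd}) gives
\begin{equation}
H_f^{(d)}=\frac1{2\pi}\Big(\int_{\operatorname{Im}\varphi=\delta}
-\int_{\operatorname{Im}\varphi=-\delta}\Big)f(\varphi)\,\Phi^{(d)}(e^{i\varphi})\,d\varphi .
\label{cont}
\end{equation}

\emph{Step 2: expansion in trees.} Summing (\ref{ric}) over $k$ gives
\[
(1+\zeta)\sum_kr_k=(1-\zeta)\sum_k\eta_k+\zeta\sum_k\frac{\eta_k^2}{1+\eta_k}.
\]
We use this to eliminate $\sum_kr_k$ from (\ref{Phi}), and we also expand (\ref{ric}):
\begin{align}
\Phi&=\frac{1-\zeta}{(1+\zeta)^2}\sum_{j\ge2}(-1)^j\Big(\zeta+\frac{1-\zeta}j\Big)\sum_k\eta_k^j,
\label{Phi2}\\
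\eta&=(I-\zeta S)^{-1}\Big((1+\zeta)r-\zeta S\sum_{j\ge2}(-1)^j\eta^j\Big).\label{eta2}
\end{align}
Thus $\Phi$ has no constant or linear term, and for $|\zeta|<1$
\[
\Phi^{(2)}=\frac12\int\frac{(1-\zeta^2)\,|\hat r(\xi)|^2}{(1-\zeta e^{i\xi})(1-\zeta e^{-i\xi})}\,d\mu
=\int\Big(\frac12+\sum_{n\ge1}\zeta^n\cos n\xi\Big)|\hat r|^2\,d\mu .
\]
Hence $H_f^{(2)}=\int f|\hat r|^2d\mu$.

Let $d\ge3$. Substituting (\ref{eta2}) repeatedly into (\ref{Phi2}) writes $\Phi^{(d)}$ as a
sum over plane rooted trees $T$ with $d$ leaves, in which every other vertex has at least two
children. These trees have fewer than $2d$ vertices, so there are at most $16^d$ of them.
Give the leaves frequencies $\xi_1,\dots,\xi_d$ with sum zero. For each vertex $v$ other than
the root, let $\xi_v$ be the sum of the frequencies of the leaves in the subtree at $v$.
Call $v$ \emph{inner} if it is not a leaf. If the root has $j$ children, there are at most
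$d-j$ inner vertices. The term of $T$ is $\int m_T\prod_i\hat r(\xi_i)\,d\mu^{d-1}$, where
\[
m_T=\pm(1-\zeta)(1+\zeta)^{d-2}\Big(\zeta+\frac{1-\zeta}j\Big)
\prod_{v\text{ inner}}\zeta e^{i\xi_v}\ \prod_v\frac1{1-\zeta e^{i\xi_v}} .
\]
As a function of $\varphi$, $m_T$ is periodic and meromorphic, with poles only at the points
$-\xi_v$.

\emph{Step 3: fitting the contour.} Insert this finite sum in (\ref{cont}), and fix $T$ and
the $\xi_i$. Let $U$ be the set of $\theta\in\T$ with $|\theta+\xi_v|\le\delta$ for some $v$.
By Cauchy's theorem we may replace the contour by the boundary $\Gamma$ of
$U+i[-\delta,\delta]$.

Let $\varphi=\theta+i\tau\in\Gamma$, and choose $v$ with $|\theta+\xi_v|\le\delta$. The
frequencies in the subtree at $v$ add up to $\xi_v$, and the others add up to $-\xi_v$.
Therefore
\begin{equation}
|f(\varphi)|\le e^2M\omega(\xi_v)\,\omega(-\xi_v)\le e^2M\prod_{i=1}^d\omega(\xi_i).\label{fw}
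\end{equation}
Also, $\varphi$ is at distance at least $\delta$ from every pole. Put
$K_\theta(\xi)=(\delta+|\theta+\xi|)^{-1}$. From
\[
|1-\zeta e^{i\xi}|^2=(1-e^{-\tau})^2+4e^{-\tau}\sin^2\tfrac12(\theta+\xi)
\]
we get $|1-\zeta e^{i\xi_v}|^{-1}\le CK_\theta(\xi_v)$ for every $v$. Since $d\ge3$, $m_T$
contains the factor $1-\zeta^2$, and $|1-\zeta^2|\le C(\delta+|2\theta|)$. Here, as always,
$|2\theta|$ is a distance in $\T$. So on $\Gamma$
\[
|m_T|\le C^d(\delta+|2\theta|)\prod_vK_\theta(\xi_v).
\]
The right side changes by a factor of at most $C^d$ when $\theta$ moves by at most $\delta$.
Each component of $U$ has length at least $2\delta$. Hence the integral over each vertical
side of $\Gamma$ is controlled by the integral over an adjacent interval of length $\delta$
in $U$, and these intervals do not overlap.

Put $\rho=\omega|\hat r|$. This is an even function with $\|\rho\|_{L^2}=\|r\|_\omega$.
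By (\ref{fw}), the contribution of $T$ to $H_f^{(d)}$ is at most
$C^dM\int_\T J(\theta)\,d\theta$ in modulus, where
\[
J(\theta)=(\delta+|2\theta|)\int\prod_vK_\theta(\xi_v)\prod_i\rho(\xi_i)\,d\mu^{d-1}.
\]

\emph{Step 4: the estimate of $J$.} Let $A=\|K_\theta\rho\|_{L^1}$ and
$B=\|K_\theta\rho\|_{L^2}$. Since $N\delta\ge1$, we have $\int K_\theta^2\,d\mu\le C/\delta$.
Also $\int_\T K_\theta(\xi)^2d\theta\le2/\delta$. Thus
\begin{equation}
A\le C\delta^{-1/2}\|r\|_\omega,\qquad\int_\T B^2\,d\theta\le2\delta^{-1}\|r\|_\omega^2 .\label{AB}
\end{equation}
Define $P_v=K_\theta Q_v$, where $Q_v=\rho$ for a leaf, and $Q_v$ is the convolution of the
functions $P$ of the children of $v$ otherwise. Suppose that the subtree at $v$ has $n$ leaves
and $\nu$ inner vertices. Induction, Young's inequality and $K_\theta\le1/\delta$ give
\[
\|P_v\|_{L^1}\le\delta^{-\nu}A^n,\qquad \|P_v\|_{L^2}\le\delta^{-\nu}A^{n-1}B,
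\]
and, when $v$ is inner, $\|Q_v\|_{L^2}\le\delta^{1-\nu}A^{n-1}B$. We claim that
\begin{equation}
J(\theta)\le C\delta^{3-d}A^{d-2}B^2 .\label{J}
\end{equation}

Suppose the root has $j\ge3$ children. Then $J$ is $\delta+|2\theta|\le1+\pi$ times the value
at $0$ of the convolution of their functions $P$. Estimate two of these in $L^2$ and the rest
in $L^1$. There are at most $d-3$ inner vertices, so (\ref{J}) follows.

Suppose the root has two children $v_1,v_2$. Their frequencies are $\xi$ and $-\xi$, and one
of them, say $v_2$, is inner. The triangle inequality
$|2\theta|\le|\theta+\xi|+|\theta-\xi|$ gives
\[
(\delta+|2\theta|)K_\theta(\xi)K_\theta(-\xi)\le K_\theta(\xi)+K_\theta(-\xi).
\]
Therefore
\[
J\le\big\|\big(K_\theta(\xi)+K_\theta(-\xi)\big)Q_{v_1}(\xi)\big\|_{L^2}\,\|Q_{v_2}\|_{L^2}
\le2\delta^{-\nu_1}A^{n_1-1}B\cdot\delta^{1-\nu_2}A^{n_2-1}B .
\]
For the first factor we used the evenness of $\rho$ if $v_1$ is a leaf, and
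$K_\theta\le1/\delta$ if it is inner. As $n_1+n_2=d$ and $\nu_1+\nu_2\le d-2$, we again have
(\ref{J}).

Combining (\ref{AB}) and (\ref{J}) and summing over the trees, we obtain
\[
|H_f^{(d)}|\le C^dM\big(\delta^{-3/2}\|r\|_\omega\big)^{d-2}\|r\|_\omega^2,\qquad d\ge3 .
\]
For $c_0$ small the sum over $d$ is geometric, and the theorem follows for finite $N$.

Finally, let $N=\infty$. If $r$ has finite support, continue it with a long period. This does
not change $H_f$, and it replaces the integrals by Riemann sums. So the estimate passes to the
limit. It extends to all $r$ in the ball by continuity in $\ell^2$, as $\omega$ is bounded.
\end{proof}

In particular $H_n=\sum_kr_kr_{k+n}+O(\|r\|^3)$. So the quadratic parts of the $H_n$ are a
basis of the shift-invariant quadratic forms of finite range. This recovers the nontriviality
and independence of the $G_n$. Indeed, by \cite[Lemma 1]{RS} a trivial combination of them is
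a total difference on the row, so its sum is unaffected by finitely supported changes of $u$.
This is false for $H_f$ when $f\ne0$.

\section{Bounds on solutions}

We now choose $f$ to match a given weight.

\begin{theorem}\label{t2}
There are absolute constants $c_1,c_2,C_1>0$ such that the following holds whenever
$0<\delta\le1$, $N\delta\ge1$ and $\omega$ is a $\delta$-weight.
\begin{enumerate}
\item[(i)] There is a real even trigonometric polynomial $f$ such that
\[
C_1^{-1}\|r\|_\omega^2\le H_f(r)\le C_1\|r\|_\omega^2
\qquad\text{whenever }\|r\|_\omega\le c_1\delta^{3/2}.
\]
\item[(ii)] Every positive solution of period $N$ with $\|r(0)\|_\omega\le c_2\delta^{3/2}$
satisfies
\[
C_1^{-1}\|r(0)\|_\omega\le\|r(l)\|_\omega\le C_1\|r(0)\|_\omega\qquad\text{for all }l\ge0 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Regard $\omega$ as a periodic function on $\mathbb R$. Submultiplicativity gives
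\[
e^{-1-|t|}\le\omega(\theta+\delta t)/\omega(\theta)\le e^{1+|t|}.
\]
Consider the even, periodic, entire function
\[
g(\varphi)=\int_{\mathbb R}\omega(\delta t)^2e^{-(\varphi/\delta-t)^2}\,dt .
\]
It satisfies $C^{-1}\omega^2\le g\le C\omega^2$ on the real line, and
$|g(\theta+i\tau)|\le e\,g(\theta)$ for $|\tau|\le\delta$. Its Fourier series converges
uniformly on this strip, and $\omega\ge1$. So a long partial sum $f$ satisfies
$f\ge\omega^2/(2C)$ on the real line and $|f(\theta+i\tau)|\le2eC\omega(\theta)^2$ on the strip.
Theorem \ref{t1} now gives (i) for $c_1$ small enough. We may assume $c_1\le\frac14$ and
$C_1\ge2$.

(ii) Put $c_2=c_1/(2C_1)$ and fix $l$. As time is discrete, we argue by continuity in the
weight. Each $\omega^\lambda$ with $0\le\lambda\le1$ is a $\delta$-weight, and
$Y(\lambda)=\|r(l)\|_{\omega^\lambda}$ is continuous in $\lambda$. Lemma \ref{l2} gives
$Y(0)\le2\|r(0)\|\le\frac12c_1\delta^{3/2}$.

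Suppose that $Y(\lambda)\le c_1\delta^{3/2}$, and take the polynomial $f$ that (i) provides
for $\omega^\lambda$. Then
\[
Y(\lambda)^2\le C_1H_f(r(l))=C_1H_f(r(0))\le C_1^2\|r(0)\|_{\omega}^2 ,
\]
so in fact $Y(\lambda)\le\frac12c_1\delta^{3/2}$. By continuity this holds up to $\lambda=1$.
Both rows therefore lie in the ball of (i), and conservation of $H_f$ gives both inequalities.
\end{proof}

Write $\|r\|_{\dot H^s}=\||\xi|^s\hat r\|_{L^2}$. For integer $s$ this is equivalent to
$\|(S-I)^sr\|$. The following analog of Lax's theorem holds for data of any size. Its
condition on the mean can always be arranged by rescaling $u$.

\begin{corollary}\label{sob}
Let $s>0$. Every positive solution, with $\sum_kr_k(0)=0$ if $N<\infty$, satisfies
\[
\sup_{l\ge0}\|r(l)\|_{\dot H^s}\le C_s\big(\|r(0)\|_{\dot H^s}+R^{1+2s/3}\big),
\]
where $C_s$ depends only on $s$.
\end{corollary}

\begin{proof}
Write $r=r(0)$. If $r=0$ then $R=0$, and Lemma \ref{l2} applies. Otherwise put
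\[
\delta=\max\Big\{\frac1N,\ \Lambda\|r\|^{2/3},\ \Lambda\|r\|_{\dot H^s}^{2/(2s+3)}\Big\},
\]
where $\Lambda$ is a large constant depending on $s$. Note that
$\|r\|_{\dot H^s}\le\pi^s\|r\|$. So if $\delta>1$, then $R$ is bounded below in terms of $s$,
and the bound $\|r(l)\|_{\dot H^s}\le\pi^sR$ is enough.

If $\delta\le1$, take $\omega=(1+|\xi|/(s\delta))^s$. Then $\|\cdot\|_\omega$ is equivalent to
$\|\cdot\|+\delta^{-s}\|\cdot\|_{\dot H^s}$, with constants depending only on $s$. For
$\Lambda$ large Theorem \ref{t2}(ii) applies, and gives
\[
\|r(l)\|_{\dot H^s}\le C_s\big(\|r\|_{\dot H^s}+\delta^s\|r\|\big).
\]
It remains to bound $\delta^s\|r\|$ for the three possible values of $\delta$. For the first,
$N^{-s}\|r\|\le\|r\|_{\dot H^s}$ because $\hat r(0)=0$. For the second,
$\delta^s\|r\|\le\Lambda^sR^{1+2s/3}$. For the third,
$\delta^s\|r\|\le\delta^{s+3/2}\le C_s\|r\|_{\dot H^s}$.
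\end{proof}

The laws also constrain the autocorrelations, which are the Fourier coefficients of
$|\hat r|^2$. The next result says that this power spectrum, smoothed on a scale much larger
than $\|r(0)\|^{2/3}$, is nearly constant for all time.

\begin{corollary}
If a positive solution has $\|r(0)\|\le\frac14$, then for $1\le n\le N$ and all $l$
\[
\Big|\sum_kr_k(l)r_{k+n}(l)-\sum_kr_k(0)r_{k+n}(0)\Big|\le Cn^{3/2}\|r(0)\|^3,
\]
where $C$ is an absolute constant.
\end{corollary}

\begin{proof}
By Lemma \ref{l2}, $\|r(l)\|\le2\|r(0)\|$. If $2\|r(0)\|\le c_0n^{-3/2}$, apply Theorem
\ref{t1} to both rows with $f=\cos n\theta$, $\omega=1$ and $\delta=1/n$. Otherwise the
trivial bound $5\|r(0)\|^2$ is enough.
\end{proof}

\section{The symmetry method for dKdV conservation laws}

Here $\alpha$ and $\beta$ are constant. The second family of laws in \cite{RH,RS} is obtained
by repeatedly applying the symmetry
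\[
X=\frac{k}{u_{1,0}-u_{-1,0}}\frac{\partial}{\partial u_{0,0}}-\partial_\alpha
\]
to the law $(\ln(u_{0,1}-u_{-1,0}),\,-\ln(u_{1,0}-u_{-1,0}))$. This law is a shift of
$(F_0,G_0)$, apart from a constant in the flux, so the two differ by a trivial law.
Mastersymmetries typically act by differentiating in the spectral parameter, and we check
that this happens here. It follows that the results of sections 3 and 4 apply to both families.

\begin{theorem}
For every $n\ge0$, the laws $X^n(F_0,G_0)$ and $(-1)^nn!\,(F_n,G_n)$ differ by a trivial law.
\end{theorem}

\begin{proof}
Put $W=2w$, $Z=X+\partial_\epsilon$ and $p_k=ky_k/W_{k-1}$. We have $Xu_k=k/W_{k-1}$.
Applying $Z$ to (\ref{y}) shows that $g=ZG$ solves
\[
-\frac{g_k}{y_k}+\epsilon y_{k+1}g_{k+1}=\frac{k+2}{W_{k+1}}-\frac k{W_{k-1}}-y_{k+1}.
\]
This equation has a unique solution in power series. Substituting $g_k=p_k-p_{k+1}$ in the
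left side gives
\[
-\frac k{W_{k-1}}+(k+1)y_{k+1}-(k+2)\frac{\epsilon y_{k+1}y_{k+2}}{W_{k+1}} .
\]
This equals the right side, because $\epsilon y_{k+1}y_{k+2}=W_{k+1}y_{k+1}-1$. Hence
$ZG=-(S_k-I)p$.

Next, $b_k=u_{k+1}-u'_k-\epsilon y_k$, so
\begin{align*}
Zb_k&=\frac{k+1}{W_k}-\frac k{W'_{k-1}}-y_k-\epsilon y_k(p_k-p_{k+1})
=p_k(x_{k-1}+b_k)-\frac k{W'_{k-1}}\\
&=p_kb_k-\frac{k(1-x_ky_k)}{W'_{k-1}}=b_k(p_k-p'_k).
\end{align*}
We used (\ref{y}), (\ref{wx}) and (\ref{by}). Hence $ZF=(S_l-I)p$ on solutions.

The coefficient of $\epsilon^n$ in these two identities shows that
$X(F_n,G_n)+(n+1)(F_{n+1},G_{n+1})$ is trivial. As $X$ is a symmetry and commutes with
shifts, it maps trivial laws to trivial laws. The result follows by induction.
\end{proof}

\section{The continuum limit}

The limit taken in \cite{RS} leads to an eikonal equation, and the densities become powers of
$u_x$. Our estimates are adapted instead to the scaling $r_k=h^2V(hk)$, which leads to KdV.
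For example,
\[
2H_0-2H_1=\sum_k\Big[\Big(\frac1{w_{k+1}}-\frac1{w_k}\Big)^2+4r_k^3+O(r_k^4)\Big],
\]
and for a Schwartz function $V$ the limit of $h^{-5}(2H_0-2H_1)$ is the KdV Hamiltonian
$\int(V'^2+4V^3)$.

For a positive solution put $V=h^{-2}r$ and $\|V\|_h^2=h\sum_kV_k^2$. Let $D$ be the Fourier
multiplier $|\xi|/h$. Suppose that $h^{3/2}\|V(0)\|_h\le\frac14$, and that $V(0)$ has mean zero
if $N<\infty$. Then Corollary \ref{sob} and Lemma \ref{l2} give
\[
\sup_l\|D^sV(l)\|_h\le C_s\big(\|D^sV(0)\|_h+\|V(0)\|_h^{1+2s/3}\big),
\]
with no dependence on $h$. Gevrey and analytic regularity persist in the same uniform way.

\begin{corollary}
Let $0<a\le1$ and $\sigma>0$. Suppose that a positive solution has
$\|e^{(\sigma D)^a}V(0)\|_h\le K$, and put $\sigma_*=\min\{\sigma,\,(c_2/K)^{2/3},\,Nh\}$.
If $h\le\sigma_*$, then
\[
\sup_l\|e^{(\sigma_*D)^a}V(l)\|_h\le C_1K .
\]
\end{corollary}

\begin{proof}
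Apply Theorem \ref{t2}(ii) with $\delta=h/\sigma_*$ and $\omega=\exp((|\xi|/\delta)^a)$.
Its hypotheses hold because $N\delta\ge1$ and
$\|r(0)\|_\omega\le Kh^{3/2}\le c_2\delta^{3/2}$.
\end{proof}

The same scaling shows that our exponents are the right ones.

\begin{theorem}
Fix $s>0$ and a constant $\gamma<1$, $\gamma\ne0$, and let $N=\infty$. Corollary \ref{sob}
becomes false if $R^{1+2s/3}$ is replaced by a function that is $o(R^{1+2s/3})$ as $R\to0$.
Theorem \ref{t2}(ii) becomes false if $\delta^{3/2}$ is replaced by $\delta^a$ with $a<3/2$.
\end{theorem}

\begin{proof}
Put $q=\sqrt{1-\gamma}$. Fix $n$ and $\lambda_1,\dots,\lambda_n>0$, and define
\[
e_j=\lambda_je^{z_j},\qquad \mathcal M_{ij}=\frac{e_ie_j}{i+j},\qquad
\Theta=\det(I+\mathcal M),\qquad
\Psi=e^{\mathsf T}(I+\mathcal M)^{-1}e=\sum_jj\,\partial_{z_j}\ln\Theta .
\]
We use the $n$-soliton formula of \cite[(2.21), (2.22)]{NAH}, with $p=1$ and wave numbers $jh$.
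It states that, for small $h$, equation (\ref{dkdv}) is solved by
\[
u=k+ql-h\Psi,\qquad z_j=k\artanh(jh)+l\artanh(jh/q).
\]
The principal minors of a Cauchy matrix with positive parameters are positive. So $\Theta$ is
a polynomial in the $e^{2z_j}$ in which every squarefree monomial has a positive coefficient.
It follows that the derivatives of $\Psi$ are bounded, and that they decay exponentially when
all $z_j\to+\infty$ or all $z_j\to-\infty$. Hence $r=O(h^2)$ uniformly, $r\in\ell^2$ on each
row, and $x_k\to1+q$ at both ends. So $u$ is a positive solution for small $h$.

Put $\chi=h(k+l/q)$ and $t=\frac13lh^3(q^{-3}-q^{-1})$. Then
\[
z_j=j\chi(1+O(h^2))+j^3t(1+O(h^2)),\qquad
r=h^2V_h(\chi,t),\quad V_h=-\frac{\Psi(\chi+2h,t)-\Psi(\chi,t)}{2h}.
\]
For bounded $t$, $V_h$ and each of its $\chi$-derivatives is $O(e^{-|\chi|})$, uniformly in $h$.
As $h\to0$ they converge to $V=-\partial_\chi^2\ln\Theta$ and its derivatives, where now
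$z_j=j\chi+j^3t$. Choose $l=l(h)$ so that the scaled time tends to a given $t$ with the sign of
$1-q$, or take $l=0$. Poisson summation gives
\[
h^{-s-3/2}\|r(l)\|_{\dot H^s}\to\|V(\cdot,t)\|_{\dot H^s(\mathbb R)},
\qquad R\le2\|r(0)\|=O(h^{3/2}).
\]

Either of the proposed improvements would give
\begin{equation}
\|r(l)\|_{\dot H^s}\le C\|r(0)\|_{\dot H^s}+o(h^{s+3/2}),\label{false}
\end{equation}
with $C$ independent of $n$. This is clear for the first. For the second, take
$\omega=(1+|\xi|/(s\delta))^s$ and $\delta=h^{1+\varepsilon}$. If $\varepsilon>0$ is small,
then $\|r(0)\|_\omega=O(h^{3/2-s\varepsilon})=o(\delta^a)$, while
$\delta^s\|r(0)\|=o(h^{s+3/2})$. In the limit, (\ref{false}) gives
$\|V(\cdot,t)\|_{\dot H^s}\le C\|V(\cdot,0)\|_{\dot H^s}$ for all $t$ of the relevant sign.

Up to the normalization of time, $2V$ is the classical $n$-soliton solution of KdV with wave
numbers $1,\dots,n$. We use two standard facts about it \cite[chapter 4]{DJ}. For suitable
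$\lambda_j$ we have $V(\chi,0)=-\frac12n(n+1)\sech^2\chi$. As $t\to\pm\infty$, $V$ separates
into translates of $-j^2\sech^2j\chi$, $j=1,\dots,n$, whose mutual distances tend to infinity.
These translates are asymptotically orthogonal in $\dot H^s$, so
\[
\liminf_{|t|\to\infty}\frac{\|V(\cdot,t)\|_{\dot H^s}^2}{\|V(\cdot,0)\|_{\dot H^s}^2}
\ge\frac{4}{n^2(n+1)^2}\sum_{j=1}^nj^{2s+3}.
\]
The right side grows like $n^{2s}$, which is a contradiction for large $n$.
\end{proof}

\section{Concluding remarks}

The Gardner laws of dKdV do the same work as the conservation laws of KdV, and no further laws
are needed to control Sobolev, Gevrey or analytic norms. The proofs in section 4 use only that
two positive rows have the same values of all the $H_n$. They therefore apply equally to any
other evolution that preserves positivity and these quantities.

Several questions remain. We have treated evolution from row to row, which is the evolution
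adapted to laws on the horizontal line. The initial value problem on a staircase leads to a
Riccati equation with alternating coefficients, which we have not analyzed. Our hypotheses
involve the $\ell^2$ size of the data, so they do not cover long periods at fixed energy per
site. Finally, Gardner expansions exist for the other ABS equations \cite{Ra,ZCS}, and it would
be interesting to know on which backgrounds they yield coercive laws.

\end{document}
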